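\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\newcommand{\CP}{\mathrm{C}_P}
\newcommand{\CG}{\mathrm{C}_P^1}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PGL}{\mathrm{PGL}_2(\ZZ)}
\newcommand{\piece}[1]{\medskip\noindent\emph{#1}}
\newtheorem*{mainthm}{Main Theorem}

\title{\bf A Direct Proof of the Rigidity of the Pants Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Several complexes built from curves on a surface have the extended mapping class group as their full group of symmetries. Ivanov, Korkmaz and Luo proved this for the curve complex \cite{iv,ko,luo}, and Margalit deduced it for the pants complex \cite{mar}. In this paper we give a short proof of Margalit's theorem that does not use the theorem of Ivanov--Korkmaz--Luo.

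Let $S=\Sigma_{g,r}$ be the connected oriented surface of genus $g$ with $r\ge0$ punctures, and put $n=3g-3+r$. We write $\CP(S)$ for the pants complex and $\CG(S)$ for its 1-skeleton, the pants graph. The extended mapping class group $\Mod(S)$ acts on both.

\begin{mainthm}
Let $n\ge1$. Restriction $\Aut\CP(S)\to\Aut\CG(S)$ is an isomorphism, and the natural map $\Mod(S)\to\Aut\CG(S)$ is surjective. Its kernel is $\ZZ/2$ for $\Sigma_{1,1}$, $\Sigma_{1,2}$ and $\Sigma_{2,0}$, and is $(\ZZ/2)^2$ for $\Sigma_{0,4}$. In all other cases the kernel is trivial, so that
\[ \Aut\CP(S)\cong\Aut\CG(S)\cong\Mod(S). \]
\end{mainthm}

This is the full form of the theorem, as published in \cite{mar}. The 2002 preprint excludes $\Sigma_{1,2}$ and does not list the other three kernels. The remaining surface of negative Euler characteristic, $\Sigma_{0,3}$, has to be left out because its pants complex is a point.

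Margalit's proof classifies certain squares, pentagons and hexagons in the pants graph, and uses them to construct an automorphism of the curve complex. Aramayona \cite{ar} obtains this automorphism from cycles of four and five Farey graphs, and Boggi--Funar \cite{bf} obtain it through the dual graph of the curve complex. All three arguments then call on Ivanov--Korkmaz--Luo to supply the homeomorphism, and $\Sigma_{1,2}$, where that theorem fails, needs extra work. In another direction, finite rigid subgraphs have been constructed for punctured spheres \cite{mau} and in general \cite{hlm}, using Margalit's classification of loops.

Our proof uses only the connectivity of the pants graph and textbook facts about curves and Dehn twists. It needs no classification of loops and no induction on the surface, and it treats all surfaces with $n\ge2$ together. We first show that an automorphism $A$ is determined by its action on the Farey graphs through one vertex. The key step is to apply this to the conjugates of Dehn twists by $A$, which gives
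\[ A\,T_c^2\,A^{-1}=T_{c'}^{k}. \]
This one identity shows that $c\mapsto c'$ is well defined, that $A$ tells punctured tori from four-punctured spheres, and that $A$ has a consistent effect on orientations. With that information, a homeomorphism inducing $A$ can be assembled on a single pants decomposition. The statement about 2-cells is then a corollary.

Several ingredients come from earlier work. Fossas--Nguyen \cite{fon} and Funar--Nguyen \cite{fun}, working with asymptotic pants complexes in genus zero, follow the plan of determining an automorphism near one vertex and matching it there with a mapping class. The recognition of Farey graphs, their correspondence with curves, and the detour in the Pentagon Lemma are Margalit's. The cycles in the Rigidity Lemma are Aramayona's admissible tuples, and the pentagons of curves appear in \cite{luo}. Reading a map on curves from a map on twists is the method of Ivanov \cite{iv} for automorphisms of $\Mod(S)$. Adjacency of pants curves is used as in \cite{bm,sh}.

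\section{The Complexes}

\paragraph{Curves and Twists.}
A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves. Two distinct curves \emph{cross} if their geometric intersection number is positive, and are \emph{disjoint} otherwise. We use the following standard facts \cite[Chapters 1--3]{fm}.

The Dehn twist $T_c$ satisfies $i(T_c^k(b),b)=|k|\,i(b,c)^2$, and for any two distinct curves there is a curve crossing exactly one of them. Hence, for $k\ne0$, the action of $T_c^k$ on curves determines both $c$ and $k$. If $h\in\Mod(S)$ has degree $\epsilon=\pm1$, then $hT_ch^{-1}=T_{h(c)}^{\epsilon}$.

If one side of $c$ is a twice-punctured disk or a one-holed torus, there is a \emph{half-twist} $H_c$ supported on that side. It exchanges the two punctures, or acts as the hyperelliptic involution inside the torus. It satisfies $H_c^2=T_c$ and fixes every curve that does not cross $c$.

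\paragraph{Pants Decompositions.}
A \emph{pants decomposition} $P$ is a maximal set of disjoint curves; it has $n$ elements. We regard the pieces obtained by cutting along curves as punctured surfaces, and call their punctures \emph{holes}. For $c\in P$, the component of $S-(P\setminus\{c\})$ containing $c$ is a $\Sigma_{1,1}$ or a $\Sigma_{0,4}$. We say that $c$ has \emph{width} $1$ or $2$ in $P$, respectively.

The \emph{dual graph} $\Gamma(P)$ has a vertex for each pair of pants and an edge for each curve of $P$. It is connected, its first Betti number is $g$, and its loops are the curves of width $1$. Two curves $a,c\in P$ are \emph{adjacent} if they share a vertex of $\Gamma(P)$. Equivalently, they lie in the same component of $S-(P\setminus\{a,c\})$, which is then a $\Sigma_{0,5}$ or a $\Sigma_{1,2}$.

\paragraph{Pants Graph and Pants Complex.}
An \emph{elementary move} replaces a curve $c\in P$ of width $\sigma$ by a curve that meets $c$ exactly $\sigma$ times and is disjoint from the rest of $P$. The graph $\CG(S)$ has the pants decompositions as vertices and the elementary moves as edges. It is connected \cite{ht,hls}. Each curve is removed by some elementary move, so the action of a mapping class on $\CG(S)$ determines its action on curves.

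The complex $\CP(S)$ is obtained by attaching one 2-cell to each triangle, square, pentagon and hexagon of certain topological types \cite{hls,mar}. All we need to know is that $\Mod(S)$ preserves this family of cycles. Automorphisms are understood combinatorially, as permutations of cells.

\paragraph{Farey Graphs.}
For $c\in P$, let $F(P,c)$ be the subgraph spanned by the vertices that contain $P\setminus\{c\}$. Each of these vertices has one further curve, its \emph{moving curve}. The moving curves all have the same width $\sigma$, which we call the width of $F(P,c)$. The following description is classical; see \cite[\S2.2]{fm} and \cite[\S3.2]{luo}.

Slopes identify $F(P,c)$ with the Farey graph on $\mathbb{Q}\cup\{\infty\}$, whose automorphism group is $\PGL$. The orientation of $S$ determines this identification up to $\mathrm{PSL}_2(\ZZ)$. Give $c$ the slope $\infty$. Then the neighbors of $P$ are the integers, the automorphisms fixing $P$ are the maps $z\mapsto\pm z+m$ with $m\in\ZZ$, and
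\[ T_c(z)=z+\sigma, \qquad H_c(z)=z+1 \quad\text{(when $H_c$ is defined).} \]
Both $T_c$ and $H_c$ fix $F(P,d)$ pointwise for every other $d\in P$. In a $\Sigma_{0,4}$, each curve divides the four holes into two pairs, and the three vertices of a Farey triangle give the three different pairings.

From now on, \emph{Farey graph} means a subgraph $F(P,c)$. Exactly $n$ of them pass through $P$, and we denote their union by $\St(P)$. We write $P\sim Q$ if $P$ and $Q$ differ in exactly one curve, that is, if they are distinct vertices of a Farey graph. That Farey graph is then unique.

Every triangle of $\CG(S)$ lies in a Farey graph. Indeed, if an edge $PP'$ exchanges $a$ and $a'$, then a common neighbor of $P$ and $P'$ omits at least one of these crossing curves, and so contains $P\cap P'$. Any two triangles in a Farey graph are joined by a chain of triangles sharing edges, so the Farey graphs are the unions of the maximal families of triangles joined in this way. Therefore \emph{every automorphism of $\CG(S)$ permutes the Farey graphs and preserves $\sim$.}

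\section{Sphere With Five Punctures and Torus With Two}\label{small}

Let $Z$ be $\Sigma_{0,5}$ or $\Sigma_{1,2}$. A \emph{pentagon} is a cyclic sequence of five distinct curves of $Z$ in which consecutive curves are disjoint. Nonconsecutive curves then cross, because $Z$ does not contain three disjoint curves.

\paragraph{The Standard Pentagon.}
View $\Sigma_{0,5}$ as the complex plane punctured at $1,2,3,4$, and let $u,v,w,s,t$ be round circles enclosing $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{1,2,3\}$, $\{2,3,4\}$. View $\Sigma_{1,2}$ as a regular neighborhood of a chain of curves $u,v,w$, where $v$ meets each of the disjoint curves $u,w$ once, and let $s$ and $t$ bound neighborhoods of $u\cup v$ and $v\cup w$. On either surface, $(u,s,v,t,w)$ is a pentagon, and there are elementary moves
\begin{equation}\label{moves}
\{s,u\}\to\{s,v\},\qquad \{t,v\}\to\{t,w\},\qquad \{u,w\}\to\{u,s\}.
\end{equation}

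Up to homeomorphism, every pants decomposition of $Z$ is $\{u,s\}$, unless it consists of two nonseparating curves in $\Sigma_{1,2}$, in which case it is $\{u,w\}$. Since $t$ crosses $u$ and $s$, and $v$ crosses $u$ and $w$, we get the following criterion on any surface $S$:
\begin{equation}\label{adj}
\parbox{0.8\textwidth}{\em Two curves of $P$ are adjacent if and only if some curve crosses both of them and no other curve of $P$.}
\end{equation}

\paragraph{Uniqueness Lemma.}
{\em Given two distinct curves of $Z$, at most one curve of $Z$ is disjoint from both.}

\begin{proof}
(This is also \cite[Lemma 4.3]{luo}.) Let $y$ be such a curve. Then $Z-y$ consists of a $\Sigma_{1,1}$ or $\Sigma_{0,4}$, possibly together with a pair of pants. The two given curves fill the first piece, and the only curve of $Z$ that can be isotoped off this piece is $y$.
\end{proof}

Call an edge $\{a,c\}\to\{a',c\}$ of $\CG(Z)$ \emph{good} if there is a pentagon $(a,c,a',y,x)$. This condition is symmetric in $a$ and $a'$.

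\paragraph{Pentagon Lemma.}
{\em Any two vertices of a Farey graph in $\CG(Z)$ are joined by a path of good edges in that Farey graph.}

\begin{proof}
The standard pentagon shows that the moves $u\to v$ and $s\to w$ are good edges at $\{u,s\}$, one in each Farey graph through this vertex. On each of these graphs, a twist or half-twist about the moving curve acts as $z\mapsto z+1$. So every edge at $\{u,s\}$ is good.

Thus an edge can fail to be good only if $Z=\Sigma_{1,2}$ and $a,c,a'$ are all nonseparating. In that case $Z-c$ is a $\Sigma_{0,4}$, and a curve in it separates $Z$ exactly when it pairs the two sides of $c$. The third vertex of a triangle on our edge therefore has a separating curve, and the other two sides of this triangle are good.
\end{proof}

\section{Proof of $\Aut\CG(S)\cong\Mod(S)$}\label{main}

If $n=1$, the pants graph is a single Farey graph. The theorem then follows from the classical descriptions $\Mod(\Sigma_{1,1})=\mathrm{GL}_2(\ZZ)$ and $\Mod(\Sigma_{0,4})=(\ZZ/2)^2\rtimes\PGL$, both groups acting on slopes through $\PGL$. For the rest of this section, $n\ge2$.

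\paragraph{Rigidity Lemma.}
{\em An automorphism $A$ of $\CG(S)$ that fixes $\St(P_0)$ pointwise for some vertex $P_0$ is the identity.}

\begin{proof}
Let $F$ be a Farey graph through $P_0$. As the pants graph is connected, it suffices to show that $A$ fixes $\St(P)$ pointwise for every $P\in F$. We know that $A$ fixes $F$ pointwise. So let $c$ be one of the $n-1$ curves common to the vertices of $F$. We must show that
\[ \text{$A$ fixes $F(P,c)$ pointwise} \tag{$*$} \]
for all $P\in F$. This holds at $P_0$, and we will carry it along edges of $F$.

We omit the other $n-2$ common curves from the notation. Suppose that $(*)$ holds at $P=\{a,c\}$, and let $P'=\{a',c\}$ be a neighbor of $P$ in $F$. There are two cases, and which one occurs depends only on $F$ and $c$.

\piece{Case 1: $a$ and $c$ are not adjacent.} Choose any moving curve $x\ne c$ of $F(P,c)$. It is disjoint from $a'$. Put $W=\{a,x\}$ and $V=Y=\{a',x\}$.

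\piece{Case 2: $a$ and $c$ are adjacent.} They lie in a subsurface $Z$ as in Section~\ref{small}. By the Pentagon Lemma we need only treat good edges, so let $(a,c,a',y,x)$ be a pentagon in $Z$. Put $W=\{a,x\}$, $V=\{x,y\}$ and $Y=\{a',y\}$.

\medskip
We claim that $A(Y)=Y$. In both cases $V\sim W$ and $V\notin F(W,x)$. Since $A$ fixes $F(W,x)=F(P,c)$ pointwise, the same is true of $A(V)$. This means that $x\in A(V)$, and hence $c\notin A(V)$. In the same way, $Y\sim P'$ and $Y\notin F(P',a')=F$ give $A(Y)\sim P'$ and $a'\in A(Y)$.

In Case 1, the vertex $A(Y)=A(V)$ is therefore obtained from $P'$ by replacing $c$ with $x$, so it is $Y$. In Case 2, we have $A(V)\sim A(Y)$ and $x$ crosses $a'$, so $A(Y)$ is obtained from $A(V)$ by replacing $x$ with $a'$. Thus $A(Y)$ omits $c$, and so $A(Y)=\{a',y'\}$ for a curve $y'$ of $Z$ that is disjoint from both $a'$ and $x$. The Uniqueness Lemma gives $y'=y$. This proves the claim.

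Applying $T_c$ to the chosen curves gives another configuration of the same kind with the same $P$ and $P'$, so $A$ fixes $T_c(Y)$ as well. Thus $A$ fixes three vertices $P'$, $Y$, $T_c(Y)$ of $F(P',c)$. It acts on this graph as a map $z\mapsto\pm z+m$ with two finite fixed points, which is the identity. So $(*)$ holds at $P'$.
\end{proof}

\paragraph{Twist Lemma.}
{\em For each $A\in\Aut\CG(S)$ there are a permutation $\phi$ of the curves of $S$ and a sign $\epsilon=\pm1$ such that, for all vertices $P$ and all curves $c$,
\[ A(P)=\phi(P) \qquad\text{and}\qquad A\,T_c^2\,A^{-1}=T_{\phi(c)}^{2\epsilon} \ \text{ in } \Aut\CG(S). \]
The bijection $\phi\colon P\to A(P)$ preserves widths, adjacency and nonadjacency.}

\begin{proof}
Let $c\in P$ and $F=F(P,c)$. Then $A(F)=F(A(P),c')$ for a unique $c'\in A(P)$, and $c\mapsto c'$ is a bijection from $P$ to $A(P)$. In terms of slopes, $A\colon F\to A(F)$ is an element of $\PGL$, whose determinant $\epsilon_F$ depends only on $F$. Let $\sigma$ and $\sigma'$ be the widths of $F$ and $A(F)$, and consider the nonzero integer
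\[ k_F=2\epsilon_F\,\sigma/\sigma'. \]
With $c$ and $c'$ at $\infty$, the map $A$ is $z\mapsto\epsilon_Fz+m$. So $AT_c^2A^{-1}$ and $T_{c'}^{k_F}$ both act on $A(F)$ as $z\mapsto z+2\epsilon_F\sigma$. Both fix the other Farey graphs through $A(P)$ pointwise. By the Rigidity Lemma,
\[ A\,T_c^2\,A^{-1}=T_{c'}^{k_F}. \]

The left side does not involve $P$, and the right side determines $c'$ and $k_F$. We may therefore write $c'=\phi(c)$ and $k_F=k(c)$. By construction $A(P)=\phi(P)$, and the map obtained from $A^{-1}$ is inverse to $\phi$. Two distinct curves are disjoint exactly when they belong to a common pants decomposition, so $\phi$ and $\phi^{-1}$ preserve disjointness. By \eqref{adj}, they preserve adjacency.

Since $k_F$ depends only on $F$, two curves exchanged by an elementary move have the same value of $k$. In any subsurface $Z$, the moves \eqref{moves} give $k(u)=k(v)=k(w)=k(s)$, so adjacent curves also have the same value of $k$. The dual graphs and the pants graph are connected, so $k$ is constant.

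As $n\ge2$, not every edge of a dual graph is a loop, so there is a Farey graph of width $2$. Taking it as $F$ gives $|k|\ge2$, and taking it as $A(F)$ gives $|k|\le2$. Hence $k=2\epsilon$ for a sign $\epsilon$, and $\sigma=\sigma'$ for every $F$.
\end{proof}

At this point $\phi$ is an automorphism of the curve complex. It preserves the nonseparating curves, since these are the curves that have width $1$ in some pants decomposition. So the reduction to Ivanov--Korkmaz--Luo is already complete, $\Sigma_{1,2}$ included \cite{luo}. The next two steps replace that theorem.

\paragraph{Surjectivity.}
{\em Every $A\in\Aut\CG(S)$ is induced by a mapping class.}

\begin{proof}
Choose $g$ disjoint one-holed tori in $S$, and extend their boundaries to a pants decomposition $P$. Then $\Gamma(P)$ has $g$ loops, so it is a tree with loops attached, and its non-loop edges are separating curves. By the Twist Lemma, $\Gamma(A(P))$ also has $g$ loops, and so has the same form.

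\piece{Step 1: Matching the pants.} In a tree with loops attached, pairwise adjacent edges have a common vertex, and two edges have at most one common vertex. Since $n\ge2$, the vertices that meet two or more edges correspond to the maximal sets of pairwise adjacent edges. The other vertices are leaves, one for each non-loop edge that lies in only one such set. Hence $\phi\colon P\to A(P)$ comes from an isomorphism $\Gamma(P)\to\Gamma(A(P))$.

Any bijection between the holes of two pairs of pants is realized by a homeomorphism of either degree. Gluing such homeomorphisms according to the graph isomorphism, we get $h\in\Mod(S)$ of degree $\epsilon$ that agrees with $\phi$ on $P$. Replace $A$ by $h^{-1}A$. Now $\phi$ fixes each $c\in P$ and $\epsilon=1$. So $A$ preserves $F(P,c)$, fixes $P$ and commutes with $T_c^2$. It therefore acts on $F(P,c)$ as a translation $z\mapsto z+m_c$.

\piece{Step 2: Matching the translations.} We claim that each of these translations is induced by a power of $T_c$ or $H_c$. This is clear if $c$ has width $1$, or if $c$ bounds a twice-punctured disk or a one-holed torus. In the remaining case we must show that $m_c$ is even.

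In that case, each of the two pairs of pants along $c$ has another non-loop curve of $P$ on its boundary. Choose one on each side, and call them $d$ and $e$. For $j\in\ZZ$, let $P_j\in F(P,c)$ be the vertex of slope $j$, and let $c_j$ be its moving curve. Every curve bounding the $\Sigma_{0,4}$ around $c$ separates $S$, so $c_j$ separates $S$ too. Hence $d$ and $e$ are adjacent in $P_j$ exactly when $c_j$ pairs $d$ with $e$. The curve $c$ does not pair them, and $P,P_j,P_{j+1}$ is a triangle, so this happens for exactly one parity of $j$. But $A(P_j)=P_{j+m_c}$, while $\phi$ fixes $d$ and $e$ and preserves adjacency. So $m_c$ is even, which proves the claim.

Each of these powers fixes the other Farey graphs through $P$ pointwise. Their product thus agrees with $A$ on $\St(P)$, and by the Rigidity Lemma it induces $A$.
\end{proof}

\paragraph{The Kernel.}
{\em For $n\ge2$, the only nontrivial mapping classes acting trivially on $\CG(S)$ are the hyperelliptic involutions of $\Sigma_{1,2}$ and $\Sigma_{2,0}$.}

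\begin{proof}
This is classical (see \cite[\S1]{luo}), and it can also be read off from the same $P$. Suppose that $h$ acts trivially. It fixes every curve, and it preserves orientation because $hT_ch^{-1}$ acts as $T_c$. By Step 1 it preserves each pair of pants of $P$. It can permute the holes of one of them nontrivially only if just one hole is a non-loop curve $c$, and then it exchanges the other two, as the half-twist $H_c$ on that side does. An orientation-preserving homeomorphism of a pair of pants that fixes each hole is isotopic to the identity. So $h$ is a product of commuting twists and half-twists about the curves of $P$.

For each $c$, the factors belonging to $c$ must together translate $F(P,c)$ by zero. They therefore cancel, unless $c$ has half-twists $H_c$ and $H_c'$ on both sides. For $n\ge2$ this happens only on $\Sigma_{1,2}$ and $\Sigma_{2,0}$. There $h$ is a power of the hyperelliptic involution $H_c^{-1}H_c'$, which does act trivially, by the Rigidity Lemma.
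\end{proof}

\section{Proof of $\Aut\CP(S)\cong\Aut\CG(S)$}

A 2-cell of $\CP(S)$ is determined by its boundary, so restriction to the 1-skeleton is injective. By Section~\ref{main}, every automorphism of $\CG(S)$ is induced by a mapping class. Mapping classes act on $\CP(S)$, so restriction is also surjective. This completes the proof of the Main Theorem. \qed

\end{document}
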